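# Hölder Regularity for Doubly Nonlinear Equations beyond the Barenblatt Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bounded, possibly sign-changing solutions to doubly nonlinear equations in the mixed regime remain locally Hölder continuous past the critical Barenblatt exponents, by a margin that depends on the ellipticity ratio. We determine this margin asymptotically, with the optimal power and the optimal constant. For all remaining exponents, solutions are pointwise Hölder continuous outside a set of small Hausdorff dimension. The main tools are symmetrization and an $L^1$-$L^1$ Harnack inequality with an asymptotically sharp constant.

## 1. Introduction

### 1.1 Origins and framing of the topic

The equation
$$\partial_tu^q-\operatorname{div}(|Du|^{p-2}Du)=0,\qquad u^q:=|u|^{q-1}u,\quad p>1,\ q>0,$$
models the filtration of non-Newtonian fluids. It contains the parabolic $p$-Laplacian ($q=1$) and the porous medium equation ($p=2$).

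***Classification.*** Near a nonzero level, the equation is degenerate if $p>2$ and singular if $p<2$. Near the level zero, the diffusion is slow if $q<p-1$ and fast if $q>p-1$. The two behaviours conflict in the *mixed regime*
$$(p-2)(q+1-p)>0,$$
which is assumed throughout. We set
$$\underline q=\min(1,q),\qquad \bar q=\max(1,q),\qquad \ell=\frac{p-1}{\bar q},\qquad N_*=\frac p{1-\ell},\qquad \gamma=\frac{N-p}{p-1}.$$
Then $\underline q<p-1<\bar q$. The relevant Barenblatt number in $\mathbb R^N$ is $p+N(\ell-1)$, and it is positive exactly when $N<N_*$. We call $(p,q)$ *critical* if $N=N_*$.

***Regularity theory.*** Outside the mixed regime, bounded solutions are locally Hölder continuous [3, 4, 9]. In the mixed regime, Ciani, Henriques, Savchenko, Skrypnik and Yevgenieva [6] proved this for nonnegative solutions and $N<N_*$. Their use of integral Harnack inequalities has precedents in [12] and in work of Gianazza and Jesus on the case $p>2$ (see [5, §1.2]). Skrypnik [10] removed the sign condition. Cassanello, Henriques, Kurki Schätzler and Liao [5] then settled the case $N=N_*$, and constructed discontinuous solutions whenever $N>N_*$.

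***The role of ellipticity.*** The coefficients in those counterexamples are chosen after $p$ and $q$. This leaves open where Hölder continuity ends when the ellipticity constants are prescribed, and what survives beyond that point.

### 1.2 Main Results

In $\Omega_T=\Omega\times(0,T)$, with $\Omega\subset\mathbb R^N$ open, we consider
$$\partial_tu^q-\operatorname{div}\mathbf A(x,t,u,Du)=0,\tag{1.1}$$
where $\mathbf A$ is a Carathéodory field with
$$\mathbf A(x,t,u,\xi)\cdot\xi\ge K_1|\xi|^p,\qquad |\mathbf A(x,t,u,\xi)|\le K_2|\xi|^{p-1},\qquad \Lambda:=K_2/K_1.\tag{1.2}$$
The *data* are $N,p,q,K_1,K_2$.

**Definition 1.1.** A *solution* is a function $u\in L^\infty_{\rm loc}(\Omega_T)\cap C(0,T;L^1_{\rm loc}(\Omega))\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Omega))$ that satisfies (1.1) in distributions.

**Remark 1.1.** It suffices that (1.2) hold along the solution; see (6.2). If $v$ is a solution in the sense of [6], then $u=v^m$ is a solution in our sense, with $q=1/m$ and the same $\Lambda$.

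The optimal constant comes from a one-dimensional problem. For $0\le k\le1$ let
$$b(k)=k^q\quad\text{if }p>2,\qquad b(k)=1-(1-k)^q\quad\text{if }p<2 .$$

**Definition 1.2.** A *profile* is a nonincreasing function $y:(0,1)\to(0,\infty)$ such that
$$\Phi(k):=\frac1p\int_k^1y^Nb'\,ds\quad\text{satisfies}\quad \Phi(0)<\infty,\qquad \Phi\,|y'|^{p-1}\ge y^{N-1}\ \text{ a.e.}\tag{1.3}$$
Let $\Phi_*$ be the infimum of $\Phi(0)$ over all profiles. It is positive and finite by Lemma 2.2.

**Theorem 1.1.** *Let $(p_0,q_0)$ be critical, and let $C_*$ be the value at $(p_0,q_0)$ of*
$$\frac qp\,\gamma^{1-\bar q}\,\Phi_*^{\,p/(N-p)}.$$
*For every $\varepsilon\in(0,1)$ there is a neighbourhood of $(p_0,q_0)$ in which the following holds for all $\Lambda\ge1$.*

*(i) If $(N-N_*)\,\Lambda^{\frac{Np}{N-p}}\le(1-\varepsilon)C_*$, then every solution to (1.1)–(1.2) is locally Hölder continuous, with an exponent depending only on the data.*

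*(ii) If $(N-N_*)\,\Lambda^{\frac{Np}{N-p}}\ge(1+\varepsilon)C_*$, then some equation (1.1)–(1.2) has a discontinuous solution with $0\le u\le1$.*

*Within the class $\mathbf A=\mathfrak a(x,t)|\xi|^{p-2}\xi$, $K_1\le\mathfrak a\le K_2$, both statements hold with the exponent $\frac N{N-p}$ in place of $\frac{Np}{N-p}$.*

The second result covers the whole mixed regime. Balls $Q_r(z)$ and Hausdorff measures $\mathcal H^d$ refer to the metric $\max(|x-x'|,|t-t'|^{1/p})$.

**Theorem 1.2.** *There are $c_0=c_0(N,p,q)>0$, locally bounded away from zero, and $\alpha>0$, depending only on the data, with the following property. Put*
$$d=N-N_*-c_0\,\Lambda^{-\frac{Np}{N_*-p}},$$
*and let $u$ be a solution to (1.1)–(1.2). If $d\le0$, then $u$ is locally Hölder continuous with exponent $\alpha$. If $d>0$, then*
$$\operatorname*{osc}_{Q_r(z)}u=O(r^\alpha)\quad\text{as }r\to0,\qquad\text{for }\mathcal H^d\text{-almost every }z\in\Omega_T .$$

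### 1.3 Novelty and Significance

For every fixed $\Lambda$, the range of Hölder continuity contains an open neighbourhood of the range $N\le N_*$ of [5, 6, 10]. Theorem 1.1 locates its boundary to leading order as $\Lambda\to\infty$.

The mechanism is as follows. A discontinuity is caused by a bump that shrinks without losing height. Symmetrization, in the spirit of Talenti [11] and Bandle [2], shows that such a bump emits a normalized flux of at least $\Phi_*$. This uses only the lower bound in (1.2). The upper bound limits the flux that the surrounding medium can carry away (Theorem 3.1). Comparing the two estimates gives $C_*$.

The radial weight in the proof of Theorem 3.1 is taken from [5]. We add a moving cutoff, which produces the sharp constant. Self-similar counterexamples also appear in [5]. Ours combine an almost optimal core with a corrugated tail.

We do not determine the exact threshold for a fixed finite $\Lambda$. Nor do we claim that the power of $\Lambda$ in Theorem 1.2 is optimal away from the critical exponents.

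### 1.4 Structure of the paper

Section 2 collects the basic tools, and Section 3 contains two integral Harnack inequalities. In Section 4 we reduce the oscillation. Section 5 proves Theorems 1.1(i) and 1.2, and Section 6 proves Theorem 1.1(ii).

## 2. Notations and Preliminary Results

### 2.1 Notations

Suprema, infima and oscillations are essential. We write $Q_r=Q_r(0)$, $p'=p/(p-1)$ and $\omega=|\mathbb S^{N-1}|$. Unless stated otherwise, $C$ and $c$ depend only on $N,p,q$, locally uniformly, and **not on $\Lambda$**. Constants $\Gamma$ may depend on all the data.

After rescaling time, $K_1=1$. The class of solutions is invariant under $u\mapsto-u$, under translations, and under
$$u\mapsto M^{-1}u(rx,M^{q+1-p}r^pt).\tag{2.1}$$

Extend $b$ to $[-1,2]$ by the same formulas, with signed powers, except that $b(k)=k$ when $p<2$ and $k<0$. A *reduced solution* is a function $w$ in the spaces of Definition 1.1 such that, for some field $G$,
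$$\partial_tb(w)=\operatorname{div}G,\qquad E:=G\cdot Dw\ge|Dw|^p,\qquad |G|\le\Lambda E^{1/p'}.\tag{2.2}$$
We also require $-1\le w\le1$ if $p>2$, and $-1\le w\le2$ if $p<2$.

If $u$ is a solution with $|u|\le1$, then $\pm u$ (for $p>2$) and $1\pm u$ (for $p<2$) are reduced solutions. For a scalar coefficient, (2.2) holds with $\Lambda^{1/p}$ in place of $\Lambda$. This accounts for the last assertion of Theorem 1.1 in case (i).

### 2.2 Auxiliary Lemmas

**Lemma 2.1.** *We have $b'(s)\ge q|s|^{\bar q-1}$ and $|b(s)|\le2|s|^{\bar q}$. In particular $b(s)\ge\underline q\,s^{\bar q}$ for $s\ge0$. If $0<a\le p-1$, $0<h\le1$ and $h\le s\le2$, then*
$$\int_{-h}^s(\xi+2h)^{-a}b'(\xi)\,d\xi\le Cs^{\bar q-a}.\tag{2.3}$$

*Proof.* The pointwise bounds are elementary. In (2.3), the interval $[-h,h]$ contributes at most $4h^{\bar q-a}$, and an interval $[\xi/2,\xi]$ at most $C\xi^{\bar q-a}$. Sum over $\xi=2^{-j}s$. ∎

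**Lemma 2.2.** *Let $\beta=(p-1-\underline q)/p$. Every profile satisfies $y(k)\ge c(1-k)^\beta$, and $0<\Phi_*<\infty$.*

*Proof.* By monotonicity, $p\Phi(k)\le y(k)^N(b(1)-b(k))$. Hence (1.3) gives
$$-(y^{p'})'\ge c\,(b(1)-b(k))^{-1/(p-1)}\quad\text{a.e.}\tag{2.4}$$
Since $b(1)-b(k)\le C(1-k)^{\underline q}$, integration gives the lower bound, and so $\Phi_*>0$. Conversely, $A(1-k)^\beta$ is a profile for large $A$. ∎

### 2.3 Local Energy Estimates

**Lemma 2.3** (cf. [1]). *Let a bounded function $w$ satisfy (2.2), where $b$ is any increasing, absolutely continuous function. If $f$ is Lipschitz and $\Psi'=fb'$, then in distributions*
$$\partial_t\Psi(w)=\operatorname{div}(f(w)G)-f'(w)E.\tag{2.5}$$

*Proof.* By linearity we may take $f$ nondecreasing. With $w_h=w(\cdot,t+h)$,
$$f(w)\,(b(w_h)-b(w))\le\Psi(w_h)-\Psi(w)\le f(w_h)\,(b(w_h)-b(w)).$$
Multiply by a nonnegative test function, divide by $h>0$, and use the Steklov-averaged equation in the outer terms. As $h\to0$, both tend to the right-hand side of (2.5). ∎

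### 2.4 De Giorgi Type Lemmas

**Lemma 2.4.** *Let $v\le2$ be bounded and satisfy (2.2) with $b$ replaced by an increasing, absolutely continuous $\tilde b$. Assume that $\tilde b'(s)\ge q\min(s,1-s)^{\bar q-1}$ on $(0,1)$ and $\tilde b(2)-\tilde b(0)\le2^{\bar q+1}$.*

*(a) For $0<k<k'<1$ there is $\nu(k,k')>0$, independent of $\Lambda$ and locally uniform in $(p,q)$, such that*
$$\big|\{v>k\}\cap B_{2\Lambda r}(x)\times(t-2r^p,t+r^p)\big|\le\nu r^{N+p}\quad\Longrightarrow\quad v\le k'\ \text{ in }Q_r(x,t).$$

*(b) There is $\tau_0\in(0,1)$, depending only on the data, with the following property. For every $\delta>0$ there is $\delta'>0$, depending only on $\delta$ and the data, such that*
$$\int_{B_3}v_+(x,t_1)\,dx\le\delta'\quad\Longrightarrow\quad\big|\{v>\tfrac14\}\cap B_2\times(t_1,t_1+\tau_0)\big|\le\delta .$$

*Proof.* (a) Let $r=1$ and $(x,t)=0$. Take levels $k_j=k'-2^{-j}(k'-k)$ and cylinders shrinking from $B_{2\Lambda}\times(-2,1)$ to $B_\Lambda\times(-1,1)$. Take cutoffs with $\Lambda|D\zeta_j|+|\partial_t\zeta_j|\le C2^j$. Let $A_j$ be the measure of $\{v>k_j\}$ in the $j$-th cylinder.

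For $f=(\cdot-k_j)_+$ and $\Psi(k_j)=0$ we have $c(v-k_j)_+^2\le\Psi(v)\le C\mathbf 1_{\{v>k_j\}}$, with constants depending also on $k,k'$. Put $\phi=(v-k_j)_+\zeta_j$ and $s=\max(2,p)$. Testing (2.5) with $\zeta_j^p$ and using Young's inequality,
$$\sup_t\int\phi^s+\iint|D\phi|^p\le C2^{jp}A_j .$$
The embedding $\iint\phi^{p(N+s)/N}\le C\big(\sup_t\int\phi^s\big)^{p/N}\iint|D\phi|^p$ has a constant independent of the domain [7, Ch. I, Prop. 3.1]. Hence $A_{j+1}\le C^{j+1}A_j^{1+p/N}$, and $A_j\to0$ if $A_0$ is small.

(b) Use levels from $\frac18$ to $\frac14$ and time-independent cutoffs between $B_3$ and $B_2$. This gives
$$A_{j+1}\le\Gamma^{j+1}(A_j+\delta')^{1+p/N},\qquad A_0\le|B_3|\tau_0 .$$
For $\delta'=0$ and small $\tau_0$, the resulting bounds on $A_j$ tend to zero. Each of these bounds depends continuously on $\delta'$. ∎

### 2.5 Expansion of Positivity

The next lemma is close to [10, Theorem 1.4]. Its proof follows the method of Chen and DiBenedetto [7, Ch. IV].

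**Lemma 2.5.** *For $\delta,\theta\in(0,1)$ there is $\sigma>0$, depending also on the data, with the following property. Let $w\ge-\sigma$ be a reduced solution in $Q_4$ and let $|t_0|\le1$. If*
$$\int_{B_3}w_+(x,t)\,dx\ge\delta\quad\text{for all }t\in(t_0-2\theta^p,t_0+\theta^p),$$
*then $w\ge\sigma$ in $B_2\times(t_0-\theta^p,t_0+\theta^p)$.*

*Proof.* All times below lie in $(t_0-2\theta^p,t_0+\theta^p)$. Put $n=\bar q+1-p>0$. We use levels $k\le k_0$, where $k_0\le\delta/(2|B_3|)$ and $k_0^n\le\theta^p/4$. Then $|\{w(\cdot,t)\ge k\}\cap B_3|\ge\delta/4$.

If $k\ge\sigma$, Lemma 2.4(a) applies to $v=1-w(x,k^nt)/k$, with $\tilde b(s)=k^{-\bar q}(b(k)-b(k-ks))$ and $r=1/(2\Lambda)$. It gives $\nu_1>0$, depending only on the data, such that $w\ge k/2$ in the required cylinder, provided
$$|\{w(\cdot,t)<k\}\cap B_3|\le\nu_1\quad\text{for }t>t_0-\tfrac32\theta^p.\tag{2.6}$$

Fix a cutoff $\zeta$ in $B_4$ with $\zeta=1$ on $B_3$ and $\int_{B_4\setminus B_3}\zeta^p\le\nu_1/4$. Set $A(k,t)=\int_{\{w(\cdot,t)<k\}}\zeta^p$.

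*Claim.* There are $\xi,\eta>0$ with $\eta^n\le\frac12$, depending only on $\delta$ and the data, with the following property. If $\sigma\le\eta k$, $M\ge\nu_1$ and $A(k,t)\le M$ for $t>t_*$, then $A(\eta k,t)\le M-\xi$ for $t>t_*+k^n$.

Starting from $k=k_0$ and $M=|B_4|$, a bounded number of applications gives (2.6). The total loss of time is at most $2k_0^n\le\theta^p/2$. So the lemma follows from the claim.

To prove the claim, put $h=\eta k$ and
$$f(s)=\big((s+2h)^{1-p}-(k+2h)^{1-p}\big)_+,\qquad Y(t)=\int_{-h}^kA(s,t)fb'\,ds,\qquad P=\int_{-h}^kfb'\,ds .$$
By (2.3), $P\le Ck^n$. Since $Y=\int\zeta^p\int_w^kfb'\,ds\,dx$, identity (2.5) and the inequalities of Young and Poincaré give
$$Y'\le\Gamma-\frac1\Gamma\int_{B_3}\log_+^p\frac{k+2h}{w+2h}\,dx,\qquad\Gamma=\Gamma(\delta).$$
Choose $s_0\le\frac14$ with $\frac{\nu_1}{4\Gamma}\log^p\frac1{3s_0}\ge\Gamma+1$, and let $\eta\le s_0$. At almost every $t>t_*$, either $Y'\le-1$ or $A(s_0k,t)\le\nu_1/2$. In the second case, Lemma 2.1 gives
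$$Y\le MP-\frac{\nu_1}2\int_{s_0k/2}^{s_0k}fb'\,ds\le MP-c_1k^n,$$
with $c_1\in(0,1)$ independent of $\eta$ and $k$. As $Y\le MP$ for all $t>t_*$, we get $Y\le MP-c_1k^n$ for $t>t_*+k^n$. Finally $A(h,t)P\le Y+Ch^n$ by (2.3). Taking $C\eta^n\le c_1/2$ proves the claim. ∎

For $p>2$ we also use a special case of [4, Lemma 3.3], which holds for all $q>0$ and rests on [8, Ch. 4, Prop. 4.1].

**Lemma 2.6.** *Let $p>2$ and $\sigma\in(0,1)$. There are $B,\eta,\rho_1>0$, depending only on $\sigma$ and the data, with the following property. Let $u$ be a solution with $-1\le u\le\mu$ in $Q_1$, where $\sigma\le\mu\le1$. If $\rho\le\rho_1$, $|s|\le\frac12$ and $u(\cdot,s)\le0$ on at least half of $B_\rho$, then $u\le\mu-\eta$ in $B_\rho\times(s+\frac12B\rho^p,s+B\rho^p)$.*

**Lemma 2.7.** *Let $p>2$ and $\sigma\in(0,1)$. There are $\theta_0,\eta\in(0,1)$, depending only on $\sigma$ and the data, such that every solution with $|u|\le1$ in $Q_1$ satisfies one of*
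$$u\ge-\sigma,\qquad u\le\sigma,\qquad|u|\le1-\eta\qquad\text{throughout }Q_{\theta_0}.$$

*Proof.* Suppose $-\mu\le u\le1$ with $\sigma\le\mu\le1$, and fix a small $\rho$. At time $s=-\frac34B\rho^p$, one of $\pm u$ is nonpositive on half of $B_\rho$. By Lemma 2.6, either $u\le1-\eta$ or $u\ge-\mu+\eta$ in a smaller concentric cylinder.

Starting with $\mu=1$, rescale and repeat. After boundedly many steps, $u\le1-\eta$ or $u\ge-\sigma$. Combine this with the same statement for $-u$. ∎

### 2.6 Other integral estimates

A reduced solution in $Q_4$ is called *$\delta$-extinct at $t_1\in[-2,2]$* if
$$w\ge-\delta\ \text{ in }Q_4,\qquad\int_{B_3}w_+(x,t_1)\,dx\le\delta .$$
Here and in Section 3, $w$ is such a solution and $W=w+2\delta$. Time integrals run over $(t_1-\tau,t_1)$ with $0<\tau\le1$. The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$, for fixed data and radii, uniformly in $w$ and $\tau$. We fix
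$$a=\tfrac12\min(p-1,\ 1/\ell-1),\qquad\text{so that}\quad(1+a)(p-1)<\bar q .$$

**Lemma 2.8.** *Let $\zeta\ge0$ be Lipschitz and vanish for $x\notin B_3$. Then*
$$\iint EW^{-1-a}\zeta\le\Big(\frac\Lambda a\Big)^p\iint W^{p-1-a}\frac{|D\zeta|^p}{\zeta^{p-1}}+C\iint W^{\bar q-a}|\zeta_t|+o(1)\sup\zeta .$$

*Proof.* Test (2.5) with $\zeta$, taking $f(s)=(s+2\delta)^{-a}$ and $\Psi(-\delta)=0$. By (2.3), $0\le\Psi(w)\le CW^{\bar q-a}$. Thus the term at $t_1-\tau$ can be dropped, and the term at $t_1$ is $o(1)\sup\zeta$.

Let $I$ be the left-hand side and $J$ the first term on the right. After division by $a$, the flux term is at most $I^{1/p'}J^{1/p}\le I/p'+J/p$. Absorb $I/p'$. ∎

## 3. $L^1_{\rm loc}$–$L^1_{\rm loc}$ Harnack Inequalities

**Theorem 3.1.** *Let $(p_0,q_0)$ be critical and $\vartheta\in(0,1)$. If $(p,q)$ is close enough to $(p_0,q_0)$ and $N>N_*$, there is $R_0>0$ such that, for all $\Lambda\ge1$, $x_0\in B_1$ and $R\le R_0$,*
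$$\frac1\omega\int_{B_R(x_0)}b(w_+(x,t_1-\tau))\,dx\le(1+\vartheta)\frac p{N_*}\Big[\frac{p\,\gamma^{\bar q}}{\underline q\,N_*}(N-N_*)\Lambda^{p/\ell}\Big]^{\frac\ell{1-\ell}}R^{N-N_*}\tau^{N_*/p}+o(1).$$

*Proof.* Here $C$ may depend on $\vartheta$. Let $r=|x-x_0|$ and
$$\kappa:=\gamma\bar q-N=\frac{1-\ell}\ell(N-N_*),\tag{3.1}$$
a small positive number. Let $\chi\ge0$ be a standard bump function with support $[1,1+\vartheta]$ and integral one. It satisfies $|\chi'|\le C_s\chi^s$ for every $s\in(0,1)$. Define
$$\xi=\frac{t_1-t}\tau+(1+2\vartheta)\Big(1-\frac{R^\kappa}{r^\kappa}\Big)_+,\qquad\psi=\int_\xi^\infty\chi,\qquad\zeta=r^{-a\gamma-\kappa}\chi(\xi).$$
With $R_0=(\vartheta/3)^{1/\kappa}$, both $\psi$ and $\zeta$ vanish for $r\ge1$. For $r\le R$ we have $\psi=1$ and $\zeta=0$. Since $\psi_t=\chi/\tau$, testing (2.2) with $\psi$ and using Lemma 2.1 gives
$$\int_{B_R(x_0)}b(w_+(x,t_1-\tau))\,dx\le\iint|G||D\psi|-\frac{\underline q}\tau\iint W^{\bar q}\chi+o(1).\tag{3.2}$$

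On $\{r>R\}\times(t_1-\tau,t_1)$ introduce the probability measure $\pi$ and the quantities
$$d\pi=\frac{\kappa R^\kappa}{\omega\tau}r^{-N-\kappa}dx\,dt,\qquad z=r^\gamma W,\qquad X^{\bar q}=\int z^{\bar q}\chi\,d\pi=\frac{\kappa R^\kappa}{\omega\tau}\iint W^{\bar q}\chi .$$
We have $\int\chi\,d\pi=(1+2\vartheta)^{-1}$ and $X\le C$. Hölder's inequality gives $\int z^s\chi\,d\pi\le X^s$ for $0\le s\le\bar q$, and also
$$\int z^{\bar q-a}|\chi'|\,d\pi\le CX^{\bar q-a},\qquad\int z^{p-1-a}\frac{|\chi'|^p}{\chi^{p-1}}\,d\pi\le CX^{p-1-a}.$$
Moreover $|D\zeta|\le r^{-a\gamma-\kappa-1}\big((a\gamma+\kappa)\chi+3\kappa|\chi'|\big)$ and $\gamma(p-1)+p=N$. By Lemma 2.8 and Minkowski's inequality,
$$I:=\frac{\kappa R^\kappa}{\omega\tau}\iint EW^{-1-a}\zeta\le\Lambda^p(\gamma+C\kappa)^pX^{p-1-a}+\frac{CX^{\bar q-a}}{\tau R^\kappa}+\frac{o(1)}\tau .$$

Put $\mathcal A=\tau\Lambda^pX^{p-1}$ and $\mathcal M=X^{\bar q}/(\kappa R^\kappa)$. Since $|D\psi|=(1+2\vartheta)\kappa R^\kappa r^{-1-\kappa}\chi$ and $|G|\le\Lambda E^{1/p'}$, Hölder's inequality yields
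$$\frac1\omega\iint|G||D\psi|\le(1+2\vartheta)\,\tau\Lambda\,(IX^{1+a})^{1/p'}\le(1+2\vartheta)(\gamma+C\kappa)^{p-1}\mathcal A+C\kappa^{1/p'}\mathcal A^{1/p}\mathcal M^{1/p'}+o(1).$$
For small $\kappa$, the right-hand side of (3.2), divided by $\omega$, is therefore at most
$$(1+3\vartheta)\gamma^{p-1}\mathcal A-(1-\vartheta)\underline q\,\mathcal M+o(1).$$
Maximize in $s=X^{\bar q}$, using $\sup_{s>0}(As^\ell-Bs)=(1-\ell)A(\ell A/B)^{\ell/(1-\ell)}$. By (3.1) and $1-\ell=p/N_*$, we obtain the assertion with $1+\vartheta$ replaced by a factor that tends to $1$ as $\vartheta\to0$. It remains to start from a smaller $\vartheta$. ∎

The second inequality is of hole-filling type. It bounds the mass near an arbitrary set by the mass in a surrounding shell. Write $S_\rho=\{x:\operatorname{dist}(x,S)<\rho\}$ and $\mu(D)=\frac1\tau\iint_Dw_+^{\bar q}$ for $D\subset B_3$.

**Theorem 3.2.** *For $\rho\le\frac14$, and uniformly in $S\subset B_1$,*
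$$\mu(S_\rho)\le C\,\frac{\Lambda^p\tau}{\rho^p}\,|S_{4\rho}|^{1-\ell}\,\mu(S_{4\rho}\setminus S_\rho)^\ell+o(1).$$

*Proof.* Let $B\subset B_3$ be a ball of radius $\rho$. Apply Lemma 2.8 to the $p$-th power of a cutoff between $\frac12B$ and $B$. With Hölder's inequality,
$$\iint_{\frac12B}|G|\le\Lambda\Big(\iint_{\frac12B}EW^{-1-a}\Big)^{1/p'}\Big(\iint_BW^{(1+a)(p-1)}\Big)^{1/p}\le C\Lambda^p\tau\rho^{1-p}|B|^{1-\ell}\mu(B)^\ell+o(1).$$
Testing (2.2) with a cutoff between $S_{2\rho}$ and $S_{3\rho}$ gives
$$\mu(S_\rho)\le\frac C\rho\iint_{S_{3\rho}\setminus S_{2\rho}}|G|+o(1).$$
Cover this shell by balls $\frac12B$ centred in it, such that the balls $B$ have bounded overlap. They lie in $S_{4\rho}\setminus S_\rho$. Sum and use Hölder's inequality. ∎

## 4. Reduction of the Oscillation

For a reduced solution in $Q_4$, define the *bad set*
$$\mathcal B(\theta,\sigma)=\Big\{z\in Q_1:\ \sup_{Q_\theta(z)}w>1-\sigma,\ \ \inf_{Q_\theta(z)}w<\sigma\Big\}.$$
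For $s\in\mathbb R$, consider the following condition on the data.

**(H$_s$)** *There are $\theta_1\in(0,\frac14]$ and $\sigma\in(0,\frac12]$ such that, for every reduced solution $w\ge-\sigma$ in $Q_4$, the set $\mathcal B(\theta_1,\sigma)$ is covered by at most $\theta_1^{-s}$ cylinders of radius $\theta_1$.*

For $s<0$ this says that the bad set is empty.

**Proposition 4.1.** *Assume (H$_s$). There are $\eta,\Gamma>0$ with the following property. Let $u$ be a solution with $|u|\le1$ in $Q_4$, and let $\theta\in(0,1]$. Outside at most $\Gamma\theta^{-s}$ cylinders of radius $\theta$, every $z\in Q_1$ satisfies one of*
$$|u|\le1-\eta,\qquad u\ge\eta,\qquad u\le-\eta\qquad\text{throughout }Q_\theta(z).\tag{4.1}$$

*Proof.* The bad set increases with $\theta$, and (2.2) is invariant under $(x,t)\mapsto(rx,r^pt)$. Apply (H$_s$) again inside each covering cylinder that meets $Q_1$. By induction, $\mathcal B(\theta_1^j,\sigma)$ is covered by at most $\theta_1^{-js}$ cylinders of radius $\theta_1^j$. Hence $\mathcal B(\theta,\sigma)$ is covered by at most $\Gamma\theta^{-s}$ cylinders of radius $\theta$, for every $\theta\le1$.

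If $p<2$, apply this to $1-u$ and $1+u$. A point that is bad for neither satisfies (4.1) with $\eta=\sigma$.

If $p>2$, take $\theta_0$ and $\eta\le\sigma$ from Lemma 2.7. We may assume $\theta\le\theta_0/4$. Cover $Q_1$ by boundedly many cylinders $Q_{\theta_0/4}(z_i)$ with $z_i\in Q_1$. In each $Q_{\theta_0}(z_i)$, either $|u|\le1-\eta$, or one of $\pm u$ is at least $-\sigma$. In the latter case, rescale and apply the covering bound to that function. ∎

The rest of this section verifies (H$_s$).

### 4.1 Mass near a bad point

Take $\tau_0$ and $\nu$ from Lemma 2.4. Put $r_0=\min(\frac{\tau_0}6,\frac1{8\Lambda})$ and $\nu_k=\nu(k,\frac{1+k}2)$.

**Lemma 4.1.** *For $\theta\le r_0$ and $\delta\in(0,\frac14)$ there is $\sigma\in(0,\delta)$ with the following property. Let $w\ge-\sigma$ be a reduced solution in $Q_4$. Let $\mathcal B'\ne\emptyset$ be the part of $\mathcal B(\theta,\sigma)$ lying in a time interval $I\subset[-1,1]$ of length $\tau_0/3$. Then $w$ is $\delta$-extinct at a time $t_1$ such that every $(x,t)\in\mathcal B'$ satisfies $|t-t_1|<2\theta^p$ and*
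$$\big|\{w>k\}\cap B_{2\Lambda r}(x)\times(t_1-3r^p,t_1)\big|\ge\nu_kr^{N+p}-\delta\tag{4.2}$$
*for $\theta\le r\le r_0$ and $\frac14\le k\le1-2\delta$.*

*Proof.* We may assume $\delta<\nu_{1/4}\theta^{N+p}$. Take $\delta'\le\delta$ from Lemma 2.4(b), and $\sigma<\delta$ from Lemma 2.5 applied with $\delta'$. Let $J$ be the closed interval of length $\tau_0$ concentric with $I$.

Let $(x,t)\in\mathcal B'$. By Lemma 2.5, $\int_{B_3}w_+\le\delta'$ at some time in $(t-2\theta^p,t+\theta^p)\subset J$. Let $t_1$ be the first time in $J$ with this property. Then $t_1<t+\theta^p$.

By Lemma 2.4(a), the set $\{w>k\}$ has measure greater than $\nu_kr^{N+p}$ in $B_{2\Lambda r}(x)\times(t-2r^p,t+r^p)$. By Lemma 2.4(b), its part after $t_1$ has measure at most $\delta$. Since $t-2r^p>t_1-3r^p$, this gives (4.2). The case $r=\theta$, $k=\frac14$ also shows that $t_1>t-2\theta^p$. ∎

### 4.2 Arbitrary exponents

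**Proposition 4.2.** *For a suitable $c_0=c_0(N,p,q)$, condition (H$_s$) holds with $s=N-N_*-2c_0\Lambda^{-Np/(N_*-p)}$.*

*Proof.* Put $\epsilon=3c_0\Lambda^{-Np/(N_*-p)}\le\frac12$. Fix $\theta\le r_0$, take $\delta$ small in terms of $\theta$ and the data, and apply Lemma 4.1. Let $S$ be the spatial projection of $\mathcal B'$.

Among the radii $2\Lambda4^i\theta\le2\Lambda r_0$, $i\ge0$, let $\rho=2\Lambda r$ maximize $\rho^{-N_*-\epsilon}|S_\rho|$. Define $\mu$ with $\tau=3r^p$. For $j\ge0$ with $4^jr\le r_0$, put
$$Y_j=4^{-j\epsilon}\,\mu(S_{4^j\rho})/|S_\rho| .$$
By maximality, $|S_{4^j\rho}|\le4^{j(N_*+\epsilon)}|S_\rho|$. Hence
$$Y_j\le C4^{jN_*}.\tag{4.3}$$
Summing (4.2) with $k=\frac14$ over a maximal $2\rho$-separated subset of $S$, we find $Y_0\ge c_1\Lambda^{-N}$ and $\mu(S_\rho)\ge c\theta^N$. The second bound lets us absorb the term $o(1)$ in Theorem 3.2.

Apply that theorem with radius $4^j\rho$. Since $\Lambda^p\tau\le3\rho^p$ and $N_*(1-\ell)=p$, it gives $Y_j\le C(4^\epsilon Y_{j+1}-Y_j)^\ell$. That is,
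$$4^\epsilon Y_{j+1}\ge Y_j+c_2Y_j^{1/\ell}.$$
Here $c_1,c_2$ do not depend on $\Lambda$. As $N(1/\ell-1)=Np/(N_*-p)$, we can choose $c_0$ so that $4^\epsilon\le1+\frac12c_2(c_1\Lambda^{-N})^{1/\ell-1}$. By induction,
$$Y_{j+1}\ge Y_j+\tfrac14c_2Y_j^{1/\ell}.$$
Such a sequence grows faster than any exponential. By (4.3), the number of admissible $j$ is bounded in terms of the data, so $\rho\ge1/\Gamma$.

Maximality now gives $|S_{2\Lambda\theta}|\le\Gamma\theta^{N_*+\epsilon}$. Since $|t-t_1|<2\theta^p$ on $\mathcal B'$, this set is covered by at most $\Gamma\theta^{N_*+\epsilon-N}$ cylinders of radius $\theta$. Sum over boundedly many intervals $I$, and choose $\theta$ so small that $\Gamma\theta^{\epsilon/3}\le1$. ∎

### 4.3 Almost critical exponents

**Proposition 4.3.** *In the setting of Theorem 1.1, let $(N-N_*)\Lambda^{Np/(N-p)}=(1-\varepsilon)C_*$. If $(p,q)$ is close enough to $(p_0,q_0)$, then (H$_{-1}$) holds.*

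*Proof.* Suppose it fails along $(p_j,q_j)\to(p_0,q_0)$, with ratios $\Lambda_j\to\infty$. Symbols without an index refer to $(p_0,q_0)$. We construct a profile with $\Phi(0)<\Phi_*$.

**Step 1: rescaling.** For each $j$, choose $\theta$ small and then $\delta$ much smaller. Take a solution with a bad point at position $x_0$, and apply Lemma 4.1. Set
$$w_j(x,\tau)=w(x_0+\theta x,\ t_1-\theta^{p_j}\tau).$$
Use Theorem 3.1 with $R=\Lambda_j^2\theta$ and a small fixed $\vartheta$. Note that $\Lambda_j^{N-N_{*,j}}\to1$, that $p/\ell=N_*p/(N_*-p)$ for all exponents, and that $\underline qN=q\gamma$ at the critical point. By the definition of $C_*$, there is $\Phi_1<\Phi_*$ such that
$$\frac1\omega\int_{B_{\Lambda_j^2}}b_j((w_j)_+)\,dx\le\frac pN\Phi_1\tau^{N/p}+o(1)\quad\text{as }j\to\infty,\tag{4.4}$$
uniformly for bounded $\tau>0$. By (4.2) with $r=\theta$,
$$\liminf_{j\to\infty}\big|\{w_j>k\}\cap B_{2\Lambda_j}\times(0,3)\big|>0\quad\text{for every }k<1.\tag{4.5}$$

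Fix $k\in(0,1)$ and a compact interval $J\subset(0,\infty)$. The set $B_{\Lambda_j^2}\setminus B_{2\Lambda_j}$ contains $c\Lambda_j$ disjoint annuli of width $4\Lambda_j$. By (4.4), in one of them the measure of $\{w_j>k/2,\ 0<\tau<\sup J+2\}$ tends to zero. For large $j$, Lemma 2.4(a) gives $w_j\le k$ near its middle sphere when $\tau\in J$.

A diagonal choice yields radii $\rho_j\in(2\Lambda_j,\Lambda_j^2)$ such that, for all $k$ and $J$, eventually $w_j\le k$ near $\partial B_{\rho_j}\times J$.

**Step 2: symmetrization.** For $s,\tau>0$ put
$$H_j(s,\tau)=\frac1\omega\int_{B_{\rho_j}}(v_j-s)_+\,dx,\qquad v_j=b_j(w_j).$$
Let $\varphi\ge0$ be smooth with compact support in $(0,2)\setminus\{1\}$. Use (2.5) with $f(w)=\int_0^{b_j(w)}\varphi$. By Step 1 there are no boundary terms for $\tau\in J$ and large $j$. For every $\lambda>0$, Young's inequality gives
$$\omega\frac d{d\tau}\int\varphi H_j\,ds=\int_{B_{\rho_j}}\varphi(v_j)b_j'(w_j)E\ge\int_{B_{\rho_j}}\varphi(v_j)\Big(p_j\lambda^{p_j-1}|Dv_j|-(p_j-1)\lambda^{p_j}b_j'(w_j)\Big).$$
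In particular, $H_j$ is eventually nondecreasing in $\tau$ on compact sets. It is also convex and nonincreasing in $s$. By (4.4) and Helly's theorem, a subsequence converges pointwise to a function $H$ with the same properties. Moreover $\partial_sH_j\to H_s$ almost everywhere and locally boundedly.

The set $\{v_j>s\}\cap B_{\rho_j}$ has measure $\omega|\partial_sH_j|$, and hence perimeter at least $\omega(N|\partial_sH_j|)^{(N-1)/N}$. Apply the coarea formula and let $j\to\infty$. With $g=b'\circ b^{-1}$, we obtain
$$H_\tau+(p-1)\lambda^pg(s)H_{ss}\ge p\lambda^{p-1}(N|H_s|)^{\frac{N-1}N}\qquad\text{for all }\lambda>0,\tag{4.6}$$
in distributions for $s\in(0,2)\setminus\{1\}$.

**Step 3: the envelope.** Let $\hat H(s)=\sup_{\tau>0}\tau^{-N/p}H(s,\tau)$. This function is convex and nonincreasing. By (4.4) it is at most $\frac pN\Phi_1$, and by (4.5) it is positive on $(0,1)$. We claim that
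$$\frac Np\hat H+(p-1)\lambda^pg\hat H''\ge p\lambda^{p-1}(N|\hat H'|)^{\frac{N-1}N}\tag{4.7}$$
at each $s_0\in(0,2)\setminus\{1\}$ where $\hat H$ has a second-order Taylor expansion.

Suppose not. Then we can choose:

- a number $A>(p-1)\lambda^pg(s_0)$;
- a number $B$ smaller than the right-hand side of (4.7);
- a quadratic polynomial $P$, with $P\ge\hat H$ near $s_0$ and $P(s_0)=\hat H(s_0)$,

such that $\Theta=\tau^{N/p}P(s)$ satisfies $\Theta_\tau+A\Theta_{ss}<B$ at $(s_0,1)$.

Both $\hat H$ and the family (4.6) are invariant under $H\mapsto\tau_1^{-N/p}H(s,\tau_1\tau)$. Given a small $h>0$, we may therefore assume $H(s_0,1)\ge\hat H(s_0)-h^3$.

For $1<\tau<1+h^2$, the convex function $H(\cdot,\tau)$ lies below $\hat H+O(h^2)$ and is at least $\hat H(s_0)-h^3$ at $s_0$. Consequently $H_s=\hat H'(s_0)+O(h)$ in the rectangle $|s-s_0|<h$, $1<\tau<1+h^2$. As $H_{ss}\ge0$, (4.6) gives $H_\tau+AH_{ss}\ge B$ there.

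Thus $H-\Theta\le0$ and $(\partial_\tau+A\partial_s^2)(H-\Theta)\ge c'>0$ in the rectangle, with $c'$ independent of $h$. Mollify and apply the maximum principle for the heat equation in the time variable $-\tau$. Since $H$ is nondecreasing in $\tau$, we get $H(s_0,1)\le\hat H(s_0)-c''h^2$ with $c''>0$ independent of $h$. For small $h$ this is a contradiction, which proves (4.7).

**Step 4: the profile.** Let $(0,b(k_1))$ be the positivity set of $\hat H$, so that $1\le k_1\le2$. On $(0,k_1)$ define
$$y(k)=\big(N|\hat H'(b(k))|\big)^{1/N},\qquad\Phi(k)=\frac Np\hat H(b(k))=\frac1p\int_k^{k_1}y^Nb'\,ds .$$
Then $y$ is positive and nonincreasing, and (4.7) reads
$$\Phi\ge y^{N-1}\big(p\lambda^{p-1}-(p-1)\lambda^p|y'|\big)\quad\text{a.e., for all }\lambda>0.$$
Hence $y'\neq0$ almost everywhere, and the choice $\lambda=1/|y'|$ gives $\Phi|y'|^{p-1}\ge y^{N-1}$.

If $p>2$, then $k_1=1$ because $w_j\le1$. If $p<2$ and $k_1>1$, the argument for (2.4) gives $-(y^{p'})'\ge c(k_1-k)^{-1/(p-1)}$ near $k_1$. This is impossible, because the right-hand side is not integrable. So $k_1=1$ in both cases, and $y$ is a profile with $\Phi(0)\le\Phi_1<\Phi_*$. This contradicts the definition of $\Phi_*$. ∎

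## 5. Proof of Theorems 1.1(i) and 1.2

### 5.1 Preliminary settings

The statements are local, so by (2.1) we may assume $|u|\le1$ in $Q_4$ and work in $Q_1$. Assume (H$_s$). Decrease $\eta$ in Proposition 4.1 so that $\frac12\le(1-\eta)^{q+1-p}\le2$, and let $\theta\le\frac18$.

A *cell* of radius $r$ and height $M$ is a cylinder
$$B_r(x)\times(t-M^{q+1-p}r^p,\ t+M^{q+1-p}r^p)$$
such that $|u|\le M$ in the corresponding cylinder of radius $4r$. Rescale a cell to $Q_1$ and apply Proposition 4.1 with radius $8\theta$.

The exceptional part of $Q_1$ is covered by at most $\Gamma\theta^{-s}$ cells of radius $\theta$ and height $1$. We call these *bad children*. The rest is covered by at most $C\theta^{-N-p}$ cylinders $Q_{\theta/2}(z)$ such that (4.1) holds in $Q_{8\theta}(z)$. These are of two kinds.

- If $|u|\le1-\eta$, then $Q_{\theta/2}(z)$ lies in a cell of radius $\theta$ and height $1-\eta$. We call it a *good child*.
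- If $\pm u\ge\eta$, we call $Q_{\theta/2}(z)$ *terminal*. Then $u^q$ solves an equation of parabolic $p$-Laplace type in $Q_{8\theta}(z)$, with structure constants depending only on the data. By [7, Chs. III and IV, Theorem 1.1], $u$ satisfies an interior Hölder estimate there, with an exponent $\alpha_0$ depending only on the data.

Start from $Q_1$ and repeat the construction in every child. A cell of generation $j$ reached through $i$ good children has diameter at most $2(2\theta)^j$. Each of its points $z$ satisfies
$$|u|\le(1-\eta)^i\quad\text{in }Q_{(\theta/2)^j}(z).\tag{5.1}$$
If $z$ also lies in a terminal cylinder of that cell, then
$$\operatorname*{osc}_{Q_r(z)}u\le\Gamma(\theta)(1-\eta)^i\Big(\frac r{(\theta/2)^j}\Big)^{\alpha_0}\quad\text{for }r\le(\theta/2)^j.\tag{5.2}$$

### 5.2 Main Proposition

**Proposition 5.1.** *Assume (H$_s$). If $s<0$, then $u$ is locally Hölder continuous. If $0\le s<d$, then $\operatorname{osc}_{Q_r(z)}u=O(r^\alpha)$ for $\mathcal H^d$-almost every $z$. In both cases the exponent is independent of $u$.*

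*Proof.* If $s<0$, choose $\theta$ so small that there are no bad children. Then $i=j$ in (5.1) and (5.2). These give $\operatorname{osc}_{Q_r(z)}u\le\Gamma r^\alpha$ for all $z\in Q_1$ and $r\le1$, provided $\alpha\le\alpha_0$ and $1-\eta\le(\theta/2)^\alpha$.

Let $0\le s<d$ and $\xi=\frac{d-s}{2(N+p)}$. Let $\mathcal F_j$ be the family of cells of generation $j$ with $i\le\xi j$. It has at most $2^j(\Gamma\theta^{-s})^j(C\theta^{-N-p})^{\xi j}$ members. Hence
$$\sum_{\mathcal C\in\mathcal F_j}(\operatorname{diam}\mathcal C)^d\le\big(\Gamma\theta^{(d-s)/2}\big)^j\le2^{-j}\qquad(j\ge1)$$
for a small fixed $\theta$. So the points covered by infinitely many $\mathcal F_j$ form an $\mathcal H^d$-null set.

Any other point either lies in a terminal cylinder, or satisfies (5.1) with $i>\xi j$ for all large $j$. The assertion follows with $\alpha\le\alpha_0$ and $(1-\eta)^\xi\le(\theta/2)^\alpha$. ∎

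Theorem 1.2 follows from Propositions 4.2 and 5.1. It contains the case $N\le N_*$ of Theorem 1.1(i). If $N>N_*$, increase $\Lambda$ until equality holds in the hypothesis, and apply Propositions 4.3 and 5.1. ∎

## 6. Proof of Theorem 1.1(ii)

### 6.1 A regular profile

For a function $y$ as in Definition 1.2, put $\mathfrak a=\Phi|y'|^{p-1}y^{1-N}$. The inequality in (1.3) says that $\mathfrak a\ge1$.

**Lemma 6.1.** *Let $(p_0,q_0)$ be critical and $\Phi_0>\Phi_*(p_0,q_0)$. Every $(p,q)$ near $(p_0,q_0)$ admits a profile, locally Lipschitz on $[0,1)$, with*
$$\Phi(0)\le\Phi_0,\qquad y(0)\le C,\qquad\mathfrak a\le C,\qquad(1-k)|y'|\le Cy .$$
*Here $C$ may depend on $\Phi_0$, but not on $(p,q)$.*

*Proof.* Replacing $y$ by $\lambda y$ multiplies $\mathfrak a$ by $\lambda^p$ and $\Phi$ by $\lambda^N$. It therefore suffices to achieve $\mathfrak a\ge1-O(\vartheta)$ and $\Phi(0)\le\Phi_*+O(\vartheta)$ for a small $\vartheta>0$.

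We first work at $(p_0,q_0)$, starting from a profile with $\Phi(0)\le\Phi_*+\vartheta$. In terms of $Z=y^{-\gamma}$,
$$\mathfrak a=\Phi\,(Z'/\gamma)^{p-1},\qquad\text{so}\qquad Z'\ge\gamma\Phi^{-1/(p-1)}.\tag{6.1}$$

*Near $k=1$.* Put $v=1-k$, $n=N\beta+\underline q$ and $L=\limsup_{v\to0}\Phi/v^n$. Then $L>0$ by Lemma 2.2. Also $b'=(q+o(1))v^{\underline q-1}$ and $n=(p-1)(1+\gamma\beta)$. Let $v_1=1-k_1\to0$ along a sequence realizing $L$.

If $L=\infty$, then $y(k_1)/v_1^\beta\to\infty$. On $(k_1,1)$ replace $y$ by
$$y(k_1)\big(1-\vartheta+\vartheta(v/v_1)^{p'\beta}\big).$$
There the new $\mathfrak a$ is comparable to $\vartheta^{p-1}(y(k_1)/v_1^\beta)^p$. So it is bounded, and at least $1$ for small $v_1$. The new $\Phi(k_1)$ is small, and at least $(1-\vartheta)^N$ times the old one.

If $L<\infty$, define $A$ by $qA^N=pnL$. Compare $\Phi$ at $v_1$ and at $\lambda v_1$, use the monotonicity of $y$, and let $\lambda\to1$ from both sides. This gives $y(k_1)=(A+o(1))v_1^\beta$. Integrating (6.1) gives
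$$Z\ge(1-o(1))\,\beta^{-1}L^{-1/(p-1)}v^{-\gamma\beta},$$
and hence $A^{N-p}\le L\beta^{p-1}$. On $(k_1,1)$ replace $y$ by $y(k_1)(v/v_1)^\beta$. This changes $\Phi(k_1)$ by a factor $1+o(1)$. On that interval,
$$\mathfrak a=(1+o(1))L\beta^{p-1}A^{p-N}\ge1-o(1).$$

*Near $k=0$.* For small $k_2$, replace $Z$ on $(0,k_2)$ by the affine function running from $\vartheta Z(k_2)$ to $Z(k_2)$. By (6.1), $Z(k_2)\ge\gamma\Phi(0)^{-1/(p-1)}k_2$, so $\mathfrak a\ge1-O(\vartheta)$ there. This piece contributes at most $C(\vartheta)y(k_2)^Nb(k_2)$ to $\Phi(0)$. That quantity tends to zero with $k_2$, because $\Phi(0)<\infty$.

*On $[k_2,k_1]$.* Replace $Z$ by its piecewise affine interpolant on a fine partition. Since $\Phi$ is continuous and positive there, (6.1) survives up to a factor close to $1$, and $\Phi$ changes arbitrarily little.

For nearby $(p,q)$, keep $y$ on $[0,k_1]$ and use $\beta(p,q)$ in the explicit formula on $(k_1,1)$. All the bounds persist by continuity. ∎

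### 6.2 The discontinuous solution

Let $(p,q)\to(p_0,q_0)$ with $N>N_*$, and define $\Lambda$ by
$$(N-N_*)\Lambda^{Np/(N-p)}=(1+\varepsilon/2)C_* .$$
It suffices to construct an example with ratio $(1+o(1))\Lambda$. From now on $o(1)$ refers to this limit and is uniform in space.

Take the profile of Lemma 6.1 and put $\rho_1=y(0)$. Let $U_0:[0,\rho_1]\to[0,1]$ be the inverse of $y$, extended by $1$ on $[0,y(1^-)]$. It is Lipschitz, since $|y'|^{1-p}\le\Phi y^{1-N}\le y/p$.

With $\kappa$ as in (3.1), let $\Psi$ solve
$$\Psi'=\frac qp\gamma^{1-\bar q}\Lambda^{-p/\ell}\,\Psi^{1/\ell}\rho^{-1-\kappa}\quad(\rho>\rho_1),\qquad\Psi(\rho_1)=\Phi(0).$$
Integration gives
$$\Phi(0)^{1-1/\ell}-\Psi^{1-1/\ell}\le\frac{q\gamma^{1-\bar q}\rho_1^{-\kappa}}{p(N-N_*)\Lambda^{p/\ell}}=\frac{\Phi_*^{1-1/\ell}}{1+\varepsilon/2}+o(1),$$
where $\Phi_*=\Phi_*(p_0,q_0)$. If $\Phi_0$ is close enough to $\Phi_*$, then $\Psi$ exists for all $\rho>\rho_1$ and is uniformly bounded. Set
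$$V(\rho)=\gamma^{-1}(\Psi/\Lambda^p)^{1/(p-1)}\rho^{-\gamma}.$$
Using $b'(V)=(q+o(1))V^{\bar q-1}$, we find
$$V\le C\Lambda^{-p'},\qquad\rho V'=-(\gamma+o(1))V,\qquad\tfrac1p\rho^Nb'(V)|V'|=(1+o(1))\Psi' .$$

Let $m:\mathbb S^{N-1}\to[1-1/\Lambda,1]$ be a sawtooth function of the polar angle, with $|\nabla m|=\gamma\Lambda$ almost everywhere. For $e\in\mathbb S^{N-1}$ define
$$U(\rho e)=\begin{cases}U_0(\rho)+m(e)V(\rho_1)(1-U_0(\rho)),&\rho\le\rho_1,\\ m(e)V(\rho),&\rho\ge\rho_1,\end{cases}\qquad g(\rho e)=\frac{\rho^{1-N}}p\int_0^\rho s^N|\partial_sb(U(se))|\,ds .$$
For $t<0$ and $\rho e=x/|t|^{1/p}$, put
$$w=U(\rho e),\qquad G=-|t|^{-1/p'}g(\rho e)\,e .$$
For $t\ge0$ put $w=0$ and $G=0$. Since $U$ is nonincreasing along rays, integration along each ray shows that $\partial_tb(w)=\operatorname{div}G$ for $t<0$.

We now check the structure conditions.

*For $\rho<\rho_1$*, Lemma 6.1 bounds the tangential gradient by $C\Lambda^{1-p'}(1-U_0)/\rho=o(1)|U_0'|$. Hence
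$$|DU|=(1+o(1))|U_\rho|,\qquad g=(1+o(1))\,\mathfrak a\,|U_\rho|^{p-1},\qquad1\le\mathfrak a\le C.$$

*For $\rho>\rho_1$*, we have $\rho^{N-1}g=(1+o(1))\Psi$. Hence
$$|DU|=(1+o(1))\Lambda|U_\rho|,\qquad g=(1+o(1))\Lambda^p|U_\rho|^{p-1}.$$

In both regions,
$$G\cdot Dw\ge(1-o(1))|Dw|^p,\qquad|G|\le(1+o(1))\Lambda|Dw|^{p-1}.$$
Moreover $DU\in L^p(\mathbb R^N)$, so $\int|Dw|^pdx$ is a multiple of $|t|^{N/p-1}$. Also $w(\cdot,t)\to0$ in $L^1_{\rm loc}$ as $t\uparrow0$. Thus $w$ lies in the spaces of Definition 1.1, and the equation holds across $t=0$. The function $w$ is continuous for $t<0$, with $w(0,t)=1$, and it vanishes for $t>0$. No representative is therefore continuous at the origin.

Finally, let $(u,F)=(w,G)$ if $p>2$, and $(u,F)=(1-w,-G)$ if $p<2$. Then $\partial_tu^q=\operatorname{div}F$. Where $Du\ne0$, put $\mathbf n=Du/|Du|$ and $\mathbf f=F/|Du|^{p-1}$, and define
$$\mathbf A(x,t,\xi)=|\xi|^{p-2}\big[(\mathbf f\cdot\mathbf n)\,\xi+(\mathbf n\cdot\xi)\,\mathbf f-(\mathbf f\cdot\xi)\,\mathbf n\big].\tag{6.2}$$
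Then $\mathbf A\cdot\xi=(\mathbf f\cdot\mathbf n)|\xi|^p$ and $|\mathbf A|\le|\mathbf f||\xi|^{p-1}$. Elsewhere let $\mathbf A=|\xi|^{p-2}\xi$. Thus $\mathbf A(x,t,Du)=F$, and (1.2) holds with ratio $(1+o(1))\Lambda$.

With $m\equiv1$, the same construction gives a scalar coefficient between $1-o(1)$ and $(1+o(1))\Lambda^p$. This proves the last assertion of Theorem 1.1 in case (ii). ∎
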